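\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\her}{\operatorname{her}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Innb}{\overline{\mathrm{Inn}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
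\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Polish groups and the automorphism group of a simple AI algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of the quotient $\Aut(A)/\Innb(A)$ for the $C^*$-algebras of the Elliott classification program. Every Polish group $G$ occurs, and it occurs for a unital, simple AI algebra $A$. Moreover, $A$ can be chosen so that the quotient map has a continuous cross-section and $\Aut(A)$ is homeomorphic to $G\times\ell^2$. The first step is to show that every Polish group is the group of all affine homeomorphisms of a metrizable Choquet simplex.

It follows that every connected countable CW complex is weakly homotopy equivalent to the classifying space of the automorphism group of a simple AI algebra. We also show that simple AF algebras give exactly the non-Archimedean Polish groups, and that for these groups $\Aut(A)$ can be made a semidirect product $\Innb(A)\rtimes G$.
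\end{abstract}

\maketitle

\section{Introduction}

The classification of simple amenable $C^*$-algebras gives information about their symmetries as well as their isomorphism classes. Elliott and R{\o}rdam \cite{ER} used it to analyze the automorphism group of a simple AT algebra of real rank zero. Ng and Ruiz \cite{NR1,NR2} carried this analysis to tracially AI algebras, to purely infinite algebras, and to a large class of $\mathcal{Z}$-stable algebras. These papers divide $\Aut(A)$ into three layers, by means of the normal series
\[
\Innb_0(A)\subseteq \Innb(A)\subseteq \Aut(A).
\]
Here $\Innb(A)$ is the group of approximately inner automorphisms, and $\Innb_0(A)$ is the closure of the group of automorphisms $\Ad(u)$ with $u$ connected to the identity.

The two lower layers are tightly constrained. The group $\Innb_0(A)$ is topologically simple for every simple $A$ (Robert \cite{Rob}). For the algebras considered by Ng and Ruiz, $\Innb(A)/\Innb_0(A)$ is an inverse limit of discrete abelian groups. Classification identifies the top layer $\Aut(A)/\Innb(A)$ with the automorphism group of an invariant built from $K$-theory and traces (see \cite{NT,NR1,CGSTW}). This identification does not say which groups can appear, nor how $\Aut(A)$ is assembled from its layers. These two questions are the subject of the present paper.

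If $A$ is separable, then $\Aut(A)/\Innb(A)$ is a Polish group. We show that there is no other restriction, even among AI algebras, that is, inductive limits of finite direct sums of matrix algebras over $C([0,1])$. For a compact convex set $\Delta$, write $\Aut(\Delta)$ for the group of its affine homeomorphisms.

\bigskip
\noindent\textbf{Theorem \ref{thm:simplex}.} \emph{Every Polish group is isomorphic, as a topological group, to $\Aut(\Delta)$ for some metrizable Choquet simplex $\Delta$.}

\bigskip
\noindent\textbf{Theorem \ref{thm:main}.} \emph{For every Polish group $G$ there is a unital, simple AI algebra $A$, with $K_0(A)=\Q$, and a short exact sequence of Polish groups
\[
\{1\}\to \Innb(A)\to \Aut(A)\to G\to\{1\}
\]
which has a continuous cross-section. The group $\Innb(A)=\Innb_0(A)$ is topologically simple and is homeomorphic to $\ell^2$. In particular, $\Aut(A)$ is homeomorphic to $G\times \ell^2$.}
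\bigskip

Thus the homotopy theory of these automorphism groups is also unrestricted: the classifying space $B\Aut(A)$ can have the weak homotopy type of any connected countable CW complex (Corollary \ref{cor:BAut}). The cases computed earlier look quite different. For a Kirchberg algebra, the groups $\pi_n(\Aut(A))$, $n\geq1$, are periodic with period two (Dadarlat \cite{Da}). For a strongly self-absorbing algebra, $\Aut(A)$ is contractible (Dadarlat and Pennig \cite{DP}). See \cite{Th1,Ni} for UHF and AF algebras.

The corresponding realization problem for von Neumann algebras has a long history. Vaes \cite{Va} proved that every second countable locally compact group is the outer automorphism group of a II$_1$ factor; see \cite{NV} for the type III$_1$ case and for an account of the problem. Gao and Kechris \cite{GK} realized all Polish groups as isometry groups of Polish metric spaces. Ferenczi and Rosendal \cite{FR} realized all groups $\{\pm1\}\times G$, with $G$ Polish, as isometry groups of separable Banach spaces.

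For simplices and AI algebras, the closest result is the theorem of Sabok \cite{Sa} that their isomorphism relations are complete orbit equivalence relations; see also \cite{Zi,RZ}. The idea of recording a structure in the way that extreme points, or isolated points, accumulate is taken from \cite{Sa,Zi}. Those papers need a coding which respects isomorphism classes. We need one which creates no new symmetries, and this cannot be done with Bauer simplices. For example, the automorphism group of a Bauer simplex is never a Lie group of positive dimension, by a theorem of Keesling \cite{Ke}.

In general the cross-section in Theorem \ref{thm:main} cannot be a homomorphism (Example \ref{ex:nonsplit}). For countable groups, and more generally for closed subgroups of the infinite symmetric group, a different choice of algebra does give a split extension.

\bigskip
\noindent\textbf{Theorem \ref{thm:AF}.} \emph{A Polish group $G$ is isomorphic to $\Aut(A)/\Innb(A)$ for some unital, simple AF algebra $A$ if and only if $G$ is non-Archimedean. In this case $A$ can be chosen so that $\Aut(A)\cong\Innb(A)\rtimes G$ as topological groups.}
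\bigskip

Section \ref{sec:simplex} contains the construction of the simplex. In Section \ref{sec:families} we prove uniqueness and existence theorems for continuous families of homomorphisms. The parameter space may be non-compact and infinite dimensional, which is what allows us to determine $\Aut(A)$ up to homeomorphism. Section \ref{sec:range} contains the main theorem, the application to classifying spaces, two examples, and the AF case.

\section{The automorphism group of a Choquet simplex}\label{sec:simplex}

\noindent The following notation and facts are in force in all sections.

\begin{enumerate}
\item Isomorphisms of Polish groups are understood to be homeomorphisms. A continuous surjective homomorphism between Polish groups is open, and we use this without comment. A Polish group is \emph{non-Archimedean} if it is isomorphic to a closed subgroup of the group $S_\infty$ of permutations of $\N$.

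\item A \emph{simplex} is a nonempty metrizable Choquet simplex. The set of extreme points of $\Delta$ is denoted by $\partial\Delta$, and the space of continuous affine real functions by $\Aff(\Delta)$. The groups $\Aut(\Delta)$ and $\Homeo(X)$, for $X$ compact and metrizable, are Polish in the topology of uniform convergence.

\item Homomorphisms between $C^*$-algebras are $*$-homomorphisms, and spaces of them carry the topology of pointwise norm convergence. If $A$ is unital and separable with tracial state space $T(A)\neq\emptyset$, then
\[
q_A:\Aut(A)\to\Aut(T(A)),\qquad q_A(\alpha)(\tau)=\tau\circ\alpha^{-1},
\]
is a continuous homomorphism whose kernel contains $\Innb(A)$. The universal UHF algebra is denoted by $\cQ$, and $\tr$ is the tracial state of a UHF or matrix algebra.

\item For a positive element $a$, we write $\her(a)$ for the hereditary subalgebra it generates, and $d_\tau(a)=\lim_n\tau(a^{1/n})$. We write $a\precsim b$ if $a$ is a limit of elements $r^*br$. In that case, for every $\delta>0$ there is $r$ with $r^*r=(a-\delta)_+$ and $rr^*\in\her(b)$ (see \cite[Proposition 2.4]{Ror1}).
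\end{enumerate}

We first present a Polish group by compact data.

\begin{definition}
A \emph{diagram} $\cD$ consists of a nonempty countable family of nonempty compact metrizable spaces, and a countable family of continuous maps between these spaces, called \emph{arrows}. An \emph{automorphism} of $\cD$ is a family of homeomorphisms, one for each space, which commutes with all the arrows. The group $\Aut(\cD)$ is closed in a countable product of homeomorphism groups, so it is Polish.
\end{definition}

Diagrams are a form of the compact metrizable structures of Rosendal and Zielinski \cite{RZ}, and we claim no originality for part (1) of the next lemma.

\begin{lemma}\label{lem:diagram}
Let $G$ be a Polish group.
\begin{enumerate}
\item There is a diagram $\cD$ with $\Aut(\cD)\cong G$.
\item If $G$ is non-Archimedean, then $\cD$ can be chosen so that each of its spaces is the power set $2^S$ of a countable discrete $G$-space $S$, with the induced action of $G$.
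\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Uspenskij's theorem \cite{Us}, we may assume that $G$ is a closed subgroup of $\Homeo(X)$, where $X$ is the Hilbert cube. Let $K(X)$ be the space of nonempty closed subsets of $X$, with the Hausdorff metric. Let $c=(c_n)\in K(X)^\N$ list the closures of the members of a countable base of nonempty open sets. Let $\Theta$ be the closure of the $G$-orbit of $c$, and put
\[
R_n=\{(\theta,x)\in\Theta\times X : x\in\theta_n\}.
\]
The spaces of $\cD$ are $X$, $\Theta$ and the $R_n$. The arrows are the two projections of each $R_n$. The action of $G$ gives a continuous injective homomorphism $G\to\Aut(\cD)$.

Consider an automorphism of $\cD$, with components $f$ on $X$ and $F$ on $\Theta$. Its component on $R_n$ is the restriction of $F\times f$. Hence $F(\theta)_n=f(\theta_n)$, and the automorphism is determined by $f$. Since $F(c)\in\Theta$, there are $g_k\in G$ with $g_k(c_n)\to f(c_n)$ for every $n$. Given $\epsilon>0$, cover $X$ by finitely many sets $c_n$ such that $f(c_n)$ has diameter less than $\epsilon$. For large $k$ and for each of these $n$, the set $g_k(c_n)$ lies within $\epsilon$ of $f(c_n)$. Then $g_k$ is uniformly within $2\epsilon$ of $f$. Thus $g_k\to f$, and $f\in G$.

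(2) Let $G$ be closed in $S_\infty$. Let $S$ run through $\N$ and all the $G$-orbits in $\N^k$, $k\geq1$. Take the spaces $2^S$ and $2^S\times2^S=2^{S\sqcup S}$. As arrows, take the two projections and the intersection map from $2^S\times 2^S$ to $2^S$. For each orbit $S\subseteq\N^k$ and each coordinate map $p_i:S\to\N$, add the arrow $p_i^{-1}:2^\N\to2^S$.

An automorphism of this diagram preserves intersections. So it acts on $2^S$ through a permutation $\sigma_S$ of $S$. The arrows $p_i^{-1}$ give $p_i\circ\sigma_S=\sigma_\N\circ p_i$. Therefore $\sigma_\N$ determines the automorphism and preserves every $G$-orbit in every $\N^k$. As $G$ is closed, $\sigma_\N\in G$.
\end{proof}

We now attach a simplex to a diagram $\cD$. As a convex set it will be the set of subprobability measures on a locally compact space. The arrows will be recorded only in its topology.

Replace each space $Y$ of $\cD$ by copies $Y^{(0)},Y^{(1)},\dots$, joined by identity arrows $Y^{(j)}\to Y^{(j+1)}$. Replace each arrow $Y_1\to Y_2$ by the same map $Y_1^{(0)}\to Y_2^{(1)}$. This does not change the automorphism group, since an automorphism must act in the same way on all the copies of $Y$. In the new diagram, every space is the source of an arrow, and the source and target of an arrow are different. List its spaces as $Z_1,Z_2,\dots$ and its arrows as
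\[
\pi_l:Z_{s(l)}\to Z_{r(l)},\qquad l=1,2,\dots.
\]
Let $Z$ be the disjoint union of the $Z_n$. Put $\epsilon_l=1/(l+5)$, and define a set of measures on $Z$ by
\[
F_l=\{\,2\epsilon_l\delta_y+\epsilon_l\delta_{\pi_l(y)} : y\in Z_{s(l)}\,\}.
\]

Choose pairwise disjoint infinite sets $N_l\subseteq\N$ with the following property: if $n\in N_l$, then $n>\max\{s(l),r(l)\}$, and $Z_n$ and $Z_{s(l)}$ are copies of the same space of $\cD$. If $n\in N_l$ and $z\in Z_n$ is the copy of $y\in Z_{s(l)}$, set
\[
\mu_z=2\epsilon_l\delta_y+\epsilon_l\delta_{\pi_l(y)}.
\]
For all other $z\in Z$, set $\mu_z=0$. The formula $(Pf)(z)=\mu_z(f)$ defines a positive operator of norm at most $\frac12$ on the space $C_b(Z)$ of bounded continuous real functions. Hence
\[
E=\{f\in C_b(Z): f-Pf\in C_0(Z)\}=(1-P)^{-1}C_0(Z)
\]
is a separable Banach space.

The operator $P$ also acts, with norm at most $\frac12$, on the space $M(Z)$ of finite signed Borel measures, by $\lambda P=\int\mu_z\,d\lambda(z)$. Every bounded functional on $E$ has the form $f\mapsto\lambda(f-Pf)$ for a unique $\lambda\in M(Z)$, and $\lambda\mapsto\lambda-\lambda P$ is a bijection of $M(Z)$. So integration identifies $M(Z)$ with $E^*$. Define
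\[
\Delta_\cD=\{\nu\in M(Z):\nu\geq0,\ \nu(Z)\leq1\},
\]
with the weak$^*$ topology of $E^*$.

\begin{lemma}\label{lem:issimplex}
$\Delta_\cD$ is a simplex, and $\partial\Delta_\cD=\{\delta_z:z\in Z\}\cup\{0\}$.
\end{lemma}

\begin{proof}
Let $g\in C_b(Z)$ with $0\leq g\leq1$. Define $g_n$ to be $g$ on $Z_1\cup\dots\cup Z_n$, and define it successively on $Z_{n+1},Z_{n+2},\dots$ by $g_n(z)=\mu_z(g_n)$. This is possible because, for $z\in Z_m$, the measure $\mu_z$ is carried by $Z_1\cup\dots\cup Z_{m-1}$. We have $0\leq g_n\leq1$. Also $g_n\in E$, because $g_n-Pg_n$ has compact support. Finally, $g_n\to g$ pointwise.

It follows that $\nu\in M(Z)$ belongs to $\Delta_\cD$ if and only if $0\leq\nu(f)\leq1$ for all $f\in E$ with $0\leq f\leq1$. So $\Delta_\cD$ is weak$^*$ closed and bounded, hence compact and metrizable. As a convex set, it is the set of Borel probability measures on $Z$ with one point added. It is therefore the base of a lattice cone, and its extreme points are as stated.
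\end{proof}

\begin{lemma}\label{lem:closure}
The set $\overline{\partial\Delta_\cD}\setminus\partial\Delta_\cD$ is equal to $F=\bigcup_lF_l$.
\end{lemma}

\begin{proof}
The map $z\mapsto\delta_z$ is continuous. If $z_k\to\infty$ in $Z$, then $\delta_{z_k}-\mu_{z_k}\to0$ in $E^*$ with the weak$^*$ topology, by the definition of $E$. Each $F_l$ is compact and $\epsilon_l\to0$, so $F\cup\{0\}$ is compact. This set contains all the $\mu_z$. Hence $\overline{\partial\Delta_\cD}\subseteq\partial\Delta_\cD\cup F$.

Conversely, a point of $F_l$ is equal to $\mu_{z_n}$ for some $z_n\in Z_n$, for every $n\in N_l$. It is thus the limit of the $\delta_{z_n}$ along $N_l$. No point of $F$ is extreme.
\end{proof}

\begin{theorem}\label{thm:simplex}
For every diagram $\cD$ we have $\Aut(\Delta_\cD)\cong\Aut(\cD)$. Consequently, every Polish group is isomorphic to $\Aut(\Delta)$ for some simplex $\Delta$.
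\end{theorem}

\begin{proof}
The group $\Aut(\cD)$ acts on $Z$, and the induced action on $C_b(Z)$ commutes with $P$. The action on $C_0(Z)$ is strongly continuous, and hence so is the action on $E=(1-P)^{-1}C_0(Z)$. Pushing measures forward therefore gives a continuous injective homomorphism $\Aut(\cD)\to\Aut(\Delta_\cD)$. We show that it is surjective.

Let $\gamma\in\Aut(\Delta_\cD)$. Then $\gamma$ permutes the extreme points, and $\gamma(F)=F$ by Lemma \ref{lem:closure}. A point of $F_l$ is a convex combination
\[
(1-3\epsilon_l)\cdot0+2\epsilon_l\,\delta_y+\epsilon_l\,\delta_{\pi_l(y)}
\]
of three distinct extreme points, with weights $1-3\epsilon_l>2\epsilon_l>\epsilon_l$. Its image under $\gamma$ lies in some $F_{l'}$. It is also the combination of $\gamma(0)$, $\gamma(\delta_y)$ and $\gamma(\delta_{\pi_l(y)})$ with the same weights. Such representations are unique, so $\epsilon_{l'}=\epsilon_l$ and $l'=l$. Matching the three weights gives
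\[
\gamma(0)=0,\qquad\gamma(\delta_y)=\delta_{y'},\qquad\gamma(\delta_{\pi_l(y)})=\delta_{\pi_l(y')}
\]
for some $y'\in Z_{s(l)}$. The same applies to $\gamma^{-1}$.

Every $Z_n$ is the source of an arrow, and $z\mapsto\delta_z$ is a homeomorphism of $Z_n$ onto its image. So $\gamma$ induces a homeomorphism of each $Z_n$, and these homeomorphisms commute with the arrows. The resulting element of $\Aut(\cD)$ agrees with $\gamma$ on the extreme points, and hence on $\Delta_\cD$. The last statement follows from Lemma \ref{lem:diagram}.
\end{proof}

\section{Continuous families of homomorphisms}\label{sec:families}

In this section $\Delta$ is an arbitrary simplex. We work with a unital, simple AI algebra $A=A_\Delta$ which has the following properties.

\begin{itemize}
\item[(A1)] $T(A)=\Delta$, $K_0(A)=\Q$, and $A$ is the closure of an increasing union of unital subalgebras $C_n\cong C([0,1],M_{k_n})$.
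\item[(A2)] $A\cong A\otimes\cQ$, and $q_A$ is surjective.
\item[(A3)] If $a,b\in(A\otimes\cQ)_+$ and $d_\tau(a)<d_\tau(b)$ for all tracial states $\tau$, then $a\precsim b$.
\item[(A4)] There is a continuous path of unital homomorphisms $\theta_t:A\otimes\cQ\to A$, $t\geq0$, such that $\tau\circ\theta_t=\tau\otimes\tr$ for all $\tau\in T(A)$, and $\theta_t(a\otimes1)\to a$ for all $a\in A$.
\end{itemize}

The existence of such an algebra is well known, and we recall why. By Thomsen \cite{Th2}, $\Delta$ is the trace simplex of an inductive limit of algebras $C([0,1],M_{k_n})$, with connecting maps $f\mapsto\mathrm{diag}(f\circ\lambda_1,\dots,f\circ\lambda_{m_n})$. By repeating the entries we may assume that $(n+1)!$ divides $m_n$. Changing two entries at each stage does not affect the trace simplex, since $\sum_n1/m_n<\infty$. Make one of them the identity, and the other a constant $t_n$, where $(t_n)$ is dense in $[0,1]$. The connecting maps are then injective and the limit is simple, which gives (A1).

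Elliott \cite{El2} proved that every isomorphism between the invariants of two unital, simple AI algebras is induced by an isomorphism of the algebras (see also \cite{NT}). The invariant consists of the ordered $K_0$-group with the class of the unit, the trace simplex, and their pairing. This gives (A2). Property (A3) holds for all unital, simple, exact, $\cQ$-stable algebras \cite{Ror1,Haa}. For (A4), take an isomorphism $\theta:\cQ\otimes\cQ\to\cQ$. By \cite[Theorem 2.2]{DW}, there is a continuous path of unitaries $v_t$ with $v_t\theta(a\otimes1)v_t^*\to a$ for $a\in\cQ$. Write $A=A'\otimes\cQ$ and put $\theta_t=\id_{A'}\otimes(\Ad(v_t)\circ\theta)$.

Our aim is the following description of $\Aut(A)$.

\begin{theorem}\label{thm:structure}
Let $A=A_\Delta$.
\begin{enumerate}
\item $\ker q_A=\Innb(A)=\Innb_0(A)$, and this group is homeomorphic to $\ell^2$.
\item There is a continuous map $s:\Aut(\Delta)\to\Aut(A)$ with $q_A\circ s=\id$.
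\end{enumerate}
\end{theorem}

Both parts rest on a uniqueness theorem whose constants do not depend on the parameter space. From now on, $X$ denotes a separable metrizable space. Partitions of unity on $X$ are countable and locally finite. A map $X\to U(A)$ is \emph{null-homotopic} if it is continuous and homotopic to the constant map $1$.

\begin{theorem}\label{thm:unique}
Let $C$ be one of the algebras $C_n$, let $\cF\subseteq C$ be finite, and let $\epsilon>0$. There are a finite set $\cG\subseteq C$ and $\delta>0$ with the following property.

Let $(\varphi_x)_{x\in X}$ and $(\psi_x)_{x\in X}$ be continuous families of unital homomorphisms $C\to A$. Suppose that for all $x\in X$ and $\tau\in T(A)$ there is $\sigma\in T(A)$ with
\[
|\tau(\varphi_x(a))-\sigma(a)|<\delta\quad\text{and}\quad|\tau(\psi_x(a))-\sigma(a)|<\delta\qquad(a\in\cG).
\]
Then there is a null-homotopic map $u:X\to U(A)$ such that
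\[
\norm{u_x\varphi_x(a)u_x^*-\psi_x(a)}<\epsilon\qquad(a\in\cF,\ x\in X).
\]
\end{theorem}

When $C\cong C([0,1],M_k)$ is fixed, $e_{ij}$ denotes the constant matrix units, and $h$ denotes the central element $t\mapsto t\cdot1_k$. A unital homomorphism on $C$ is the same thing as a unital system of $k\times k$ matrix units together with a positive contraction commuting with them.

\subsection{Patching over the parameter space}

The first lemma converts a limit as $t\to\infty$ into an estimate which is uniform on $X$.

\begin{lemma}\label{lem:time}
Let $\Omega\subseteq X\times[0,\infty)$. Suppose that every point of $X$ has a neighborhood $V$ such that $V\times[T,\infty)\subseteq\Omega$ for some $T$. Then there is a continuous function $t:X\to[0,\infty)$ such that $\{x\}\times[t(x),\infty)\subseteq\Omega$ for all $x$.
\end{lemma}

\begin{proof}
Take a partition of unity $(\rho_i)$ subordinate to such neighborhoods $V_i$, with constants $T_i$, and put $t=\sum_iT_i\rho_i$. For each $x$ there is $i$ with $x\in V_i$ and $T_i\leq t(x)$.
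\end{proof}

The second lemma turns a partition of unity into orthogonal pieces of $\cQ$. The loss of trace does not depend on the multiplicity of the cover, and this is the reason why the dimension of $X$ plays no role.

We realize $\cQ$ on $L^2[0,1)$, as the $C^*$-algebra generated by the rotations through rational numbers (modulo $1$) and the step functions with rational breakpoints. It is the closure of the union of the copies of $M_n$ generated by the rotation through $1/n$ and the indicator function of $[0,1/n)$. On step functions, $\tr$ is the integral.

\begin{lemma}\label{lem:slots}
Let $\eta=1/m$, where $m\geq3$ is an integer, and let $p\in\cQ$ be the indicator function of $[0,1-2\eta)$. For every partition of unity $(\rho_i)_{i\geq1}$ on $X$ there are continuous maps $y_i:X\to\cQ$ such that, with $\xi_i=y_i^*y_i$,
\begin{enumerate}
\item $y_i(x)=0$ whenever $\rho_i(x)=0$;
\item $y_i^*y_j=0$ for $i\neq j$, and $\sum_i\xi_i=p$;
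\item each $\xi_i(x)$ is a step function, and at every point of $[0,1)$ outside a set of measure at most $4\eta$ (depending on $x$), one of the $\xi_i(x)$ takes the value $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s_0=0$, $s_i=(1-2\eta)(\rho_1+\dots+\rho_i)$ and $\eta_i=2^{-i}\eta$. For each $x$, the intervals $I_i(x)=[s_{i-1}(x),s_i(x))$ partition $[0,1-2\eta)$. Let $e_i(x)$ be the step function obtained by averaging the indicator function of $I_i(x)$ over each interval $[j\eta_i,(j+1)\eta_i)$. It depends continuously on $x$, is zero if $\rho_i(x)=0$, and is strictly positive on $I_i(x)$. It vanishes outside $[0,1-2\eta)$ and outside
\[
J_i(x)=(s_{i-1}(x)-\eta_i,\ s_i(x)+\eta_i).
\]
The locally finite sum $e(x)=\sum_ie_i(x)$ is therefore invertible in $p\cQ p$. Put $\xi_i=e_ie^{-1}$. Statement (3) holds, with exceptional set contained in $[1-2\eta,1)\cup\bigcup_i(J_i(x)\setminus I_i(x))$.

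Let $c_i=2(\eta_1+\dots+\eta_{i-1})+\eta_i$. These numbers are rational and do not depend on $x$, and the intervals $J_i(x)+c_i$ are pairwise disjoint and contained in $[0,1)$. Let $w_i\in\cQ$ be the rotation through $c_i$. Then $y_i=w_i\xi_i^{1/2}$ has the required properties.
\end{proof}

Let $D_X=C_b(X,A\otimes\cQ)$ be the $C^*$-algebra of bounded continuous functions. We regard $C_b(X,A)$ as a subalgebra of $D_X$ by means of $a\mapsto a\otimes1$.

\begin{lemma}\label{lem:comparison}
Let $a,b,b'\in C_b(X,A)$ be positive contractions with $b'b=b$. Suppose that there is $\kappa>0$ such that
\[
d_\tau(a(x))+\kappa\leq d_\tau(b(x))\qquad(x\in X,\ \tau\in T(A)).
\]
Then $a\precsim b'$ in $D_X$.
\end{lemma}

\begin{proof}
Take $\eta$ and $p$ as in Lemma \ref{lem:slots}, with $2\eta<\kappa$. Let $\delta>0$ and $x_0\in X$. By (A3), $a(x_0)\otimes1\precsim b(x_0)\otimes p$. So there is a contraction $r\in A\otimes\cQ$ with $r^*r=(a(x_0)-\delta)_+\otimes1$ and $(b'(x_0)\otimes p)r=r$. For $x$ in a neighborhood of $x_0$,
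\[
\norm{r^*(b'(x)\otimes p)r-a(x)\otimes1}<2\delta.
\]
Take a partition of unity subordinate to these neighborhoods, with corresponding contractions $r_i$, and apply Lemma \ref{lem:slots}. Then $R(x)=\sum_ir_i\otimes y_i(x)$ is a contraction in $C_b(X,A\otimes\cQ\otimes\cQ)$. The element
\[
R^*(b'\otimes p\otimes1)R=\sum_ir_i^*(b'\otimes p)r_i\otimes\xi_i
\]
lies within $2\delta$ of $a\otimes1\otimes p$. As $p$ does not depend on $\delta$, we get $a\otimes1\otimes p\precsim b'\otimes p\otimes1$.

The projections $p\otimes1$ and $e=1\otimes p$ are unitarily equivalent in $\cQ\otimes\cQ$. Hence $a\otimes e\precsim b'\otimes e$, and this relation holds in the corner $C_b(X,A\otimes e(\cQ\otimes\cQ)e)$. Since $e(\cQ\otimes\cQ)e\cong\cQ$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}

We compare two positive elements by interlacing their spectral subalgebras. This method comes from Robert and Santiago \cite{RS}; see also \cite[Section 5]{BBSTWW}. It needs a cancellation property, and the next lemma supplies one in any unital $C^*$-algebra, at the cost of a matrix amplification.

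\begin{lemma}\label{lem:move}
Let $D$ be a unital $C^*$-algebra and let $H$ be a hereditary subalgebra of $D$. Let $a,b,c,c'\in H_+$. Suppose that $a\precsim b$, that $ac=bc'=0$, and that $c$ and $c'$ are full in $D$. Then for every $\gamma>0$ there are $N\in\N$ and $u\in U_0(M_N(D))$ such that $u-1\in M_N(H)$ and
\[
u\big((a-\gamma)_+\otimes1_N\big)u^*\in M_N(\her(b)).
\]
\end{lemma}

\begin{proof}
Put $a_0=(a-\gamma)_+$ and $e=f(a)$, where $f$ is $0$ on $[0,\gamma/2]$, is $1$ on $[\gamma,\infty)$, and is linear in between. Then $ea_0=a_0$. Choose $r$ with $r^*r=(a-\gamma/2)_+$ and $rr^*\in\her(b)$. Multiplying $r$ on the right by a continuous function of $a$, we obtain $x$ with $x^*x=e$ and $xx^*\in\her(b)$. In particular, $x\in H$. By fullness, there are $n$ and columns $v,v'\in D^n$ with $v^*v=v'^*v'=1$, whose entries lie in $c^{1/2}D$ and $c'^{1/2}D$ respectively.

Let $N=2n$, and let $\zeta_1,\dots,\zeta_N$ be the standard columns in $D^N=D^n\oplus D^n$. Put $w_j=(0,v)$ for $j\leq n$, and $w_j=(v',0)$ for $j>n$. Then $w_j^*w_j=1$ and $\zeta_j^*w_j=0$.

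If $y\in M_N(H)$ and $y^2=0$, put $R(y)=\exp(\frac\pi2(y-y^*))$. If a column $\zeta$ satisfies $y^*y\zeta=\zeta$, then $y-y^*$ sends $\zeta$ to $y\zeta$ and $y\zeta$ to $-\zeta$, so $R(y)\zeta=y\zeta$. The elements $w_je\zeta_j^*$ and $\zeta_jxw_j^*$ belong to $M_N(H)$ and have square zero. Define
\[
u_j=R(\zeta_jxw_j^*)\,R(w_je\zeta_j^*).
\]
The right-hand factor sends $\zeta_ja_0$ to $w_ja_0$, and the left-hand factor sends $w_ja_0$ to $\zeta_jxa_0$. Moreover, $u_j$ fixes every column annihilated by both $\zeta_j^*$ and $w_j^*$.

The columns fixed by $u_j$ include $\zeta_ixa_0$ for $i<j$ and $\zeta_ia_0$ for $i>j$. Indeed, if $j\leq n$, then $w_j$ is supported on indices $i>j$, and $ca_0=0$. If $j>n$, then $w_j$ is supported on indices $i<j$, and $c'x=0$. So $u=u_N\cdots u_1$ satisfies $u(a_0\otimes1_N)=xa_0\otimes1_N$. Therefore the square of $u(a_0\otimes1_N)u^*$ is $xa_0^2x^*\otimes1_N$, which belongs to $M_N(\her(b))$.
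\end{proof}

\begin{lemma}\label{lem:interlace}
Let $h_0$ and $h_1$ be positive contractions in a unital $C^*$-algebra $D$, and let $\gamma>0$. Suppose that, for $i=0,1$,
\begin{enumerate}
\item $(h_{1-i}-t-\gamma)_+\precsim(h_i-t)_+$ for all $t\geq0$;
\item $f(h_i)$ is full whenever $f\in C([0,1])_+$ is strictly positive on an open subinterval of $[0,1]$ of length $\gamma$.
\end{enumerate}
Then there are $N\in\N$ and $v\in U_0(M_N(D))$ with $\norm{v(h_0\otimes1_N)v^*-h_1\otimes1_N}\leq9\gamma$.
\end{lemma}

\begin{proof}
The hypotheses persist if we amplify both elements, or conjugate one of them by a unitary in $U_0$. We may make finitely many such changes. Read the index of $h_j$ modulo $2$, and put
\[
H_j=\her\big((h_j-3j\gamma)_+\big)\qquad(j\geq-1).
\]
We will arrange that $H_{-1}\supseteq H_0\supseteq H_1\supseteq\cdots$. The first inclusion holds because $H_{-1}=D$.

Suppose that $H_{-1}\supseteq\dots\supseteq H_j$, where $j\geq0$. If $3(j+1)\gamma\geq1$, then all the later terms are zero and we are finished. Otherwise, let $f\geq0$ be a continuous function which is nonzero exactly on $(3j\gamma,(3j+1)\gamma)$. Put
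\begin{align*}
a&=(h_{j+1}-(3j+2)\gamma)_+,& c&=f(h_{j+1}),\\
b&=(h_j-(3j+1)\gamma)_+,& c'&=f(h_j).
\end{align*}
Then $a,c\in H_{j-1}$ and $b,c'\in H_j\subseteq H_{j-1}$. Lemma \ref{lem:move}, with $H=H_{j-1}$, provides $N$ and $u$. Replace $D$ by $M_N(D)$, $h_j$ by $h_j\otimes1_N$, and $h_{j+1}$ by $u(h_{j+1}\otimes1_N)u^*$. For $i\leq j-1$ we have $u-1\in M_N(H_i)$, so $u$ normalizes $M_N(H_i)$. Thus, for all $i\leq j$, the new $H_i$ is the amplification of the old one. The new $H_{j+1}$ is contained in the new $H_j$, by the choice of $u$. This completes the induction.

Let $p_i(t)\in D^{**}$ be the spectral projection of $h_i$ for $(t,\infty)$. Given $i\in\{0,1\}$ and $t\geq0$, choose $j\geq0$ with $j\equiv i$ modulo $2$ and $t\leq3j\gamma\leq t+6\gamma$. Since $H_{j+1}\subseteq H_j$,
\[
p_{1-i}(t+9\gamma)\leq p_{1-i}(3(j+1)\gamma)\leq p_i(3j\gamma)\leq p_i(t).
\]
Integrating over $t\in[0,1]$ gives $(h_{1-i}-9\gamma)_+\leq h_i$. Hence $\norm{h_0-h_1}\leq9\gamma$.
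\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
By linearity, we may assume that $\cF$ consists of elements $f(h)e_{ij}$. Choose $\gamma>0$ so that, for each of the functions $f$ involved, $\norm{f(a)-f(b)}<\epsilon/3$ whenever $a$ and $b$ are positive contractions with $\norm{a-b}\leq9\gamma$. Choose an integer $m\geq5/\gamma$, and define functions on $[0,1]$ by
\[
f_j(t)=\min\{1,\max\{0,mt-j\}\}\qquad(j\in\Z).
\]
Then $f_jf_{j+1}=f_{j+1}$, $f_{-1}=1$, and $f_j=0$ for $j\geq m$. Since $A$ is simple and $h$ has spectrum $[0,1]$, there is $\delta>0$ such that
\[
\sigma\big(f_j(h)-f_{j+1}(h)\big)\geq3\delta\qquad(\sigma\in T(A),\ -1\leq j\leq m-1).
\]
Let $\cG=\{f_j(h):0\leq j<m\}$.

Given $\varphi$ and $\psi$, regard them as homomorphisms $C\to C_b(X,A)\subseteq D_X$. Put $h_0=\varphi(h)$ and $h_1=\psi(h)$. For all $x$ and $\tau$, and for $i,i'\in\{0,1\}$, the hypothesis gives
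\begin{equation}\label{eq:gap}
\tau\big(f_j(h_i(x))\big)\geq\tau\big(f_{j+1}(h_{i'}(x))\big)+\delta\qquad(-1\leq j\leq m-1).
\end{equation}
We check the two conditions of Lemma \ref{lem:interlace} in $D_X$.

For $0\leq j\leq m-4$, apply Lemma \ref{lem:comparison} to $a=f_{j+3}(h_{1-i})$, $b=f_{j+1}(h_i)$ and $b'=f_j(h_i)$. Its hypothesis follows from \eqref{eq:gap}, because $d_\tau(a(x))\leq\tau(f_{j+2}(h_{1-i}(x)))$ and $\tau(b(x))\leq d_\tau(b(x))$. We obtain $f_{j+3}(h_{1-i})\precsim f_j(h_i)$. This relation is trivial for $j\geq m-3$. Given $t\geq0$, take $j=\lceil mt\rceil$. Then
\[
(h_{1-i}-t-\gamma)_+\precsim f_{j+3}(h_{1-i})\precsim f_j(h_i)\precsim(h_i-t)_+,
\]
which is condition (1).

Next, by (A2), there is a nonzero projection $a\in A$ with $\tau(a)\leq\delta/2$ for all $\tau$. As a constant function, $a$ is full in $D_X$. For $0\leq j\leq m-4$, apply Lemma \ref{lem:comparison} to $a$, $b=(f_{j+1}-f_{j+2})(h_i)$ and $b'=(f_j-f_{j+3})(h_i)$, using \eqref{eq:gap} with $i'=i$. It follows that $(f_j-f_{j+3})(h_i)$ is full. The function $f_j-f_{j+3}$ vanishes outside $(j/m,(j+4)/m)$, and every open subinterval of $[0,1]$ of length $\gamma$ contains one of these intervals. This gives condition (2).

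Let $N$ and $v$ be provided by Lemma \ref{lem:interlace}. We work in $D_X\otimes M_N\otimes M_k$. The element $s_\varphi=\sum_{i,j}\varphi(e_{ij})\otimes1_N\otimes e_{ji}$ is a self-adjoint unitary, so it lies in $U_0$, and
\[
s_\varphi\big(\varphi(f(h)e_{ij})\otimes1_N\otimes1_k\big)s_\varphi=f(h_0)\otimes1_N\otimes e_{ij}.
\]
Define $s_\psi$ in the same way, and put $w=s_\psi(v\otimes1_k)s_\varphi$. After identifying $\cQ\otimes M_N\otimes M_k$ with $\cQ$, we have $w\in U_0(D_X)$ and
\[
\norm{w_x(\varphi_x(a)\otimes1)w_x^*-\psi_x(a)\otimes1}<\epsilon/3\qquad(a\in\cF,\ x\in X).
\]
By (A4) and Lemma \ref{lem:time}, there is a continuous function $t$ such that $\norm{\theta_{t(x)}(b\otimes1)-b}<\epsilon/3$ for all $x$ and all $b\in\varphi_x(\cF)\cup\psi_x(\cF)$. Put $u_x=\theta_{t(x)}(w_x)$. Applying $\theta_{t(x)}$ to a path from $1$ to $w$ shows that $u$ is null-homotopic.
\end{proof}

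\subsection{Proof of Theorem \ref{thm:structure}: the kernel}

Applying Theorem \ref{thm:unique} over the product of $X$ with a circle gives a homotopy lemma with parameters.

\begin{lemma}\label{lem:homotopy}
Let $C$ be one of the algebras $C_n$, let $\cF\subseteq C$ be finite, and let $\epsilon>0$. There is $\delta>0$ with the following property. Let $w:X\to U(A)$ be null-homotopic, and suppose that every $w_x$ commutes to within $\delta$ with $h$ and with the $e_{ij}$. Then $w$ is homotopic to $1$ through unitaries which commute with the elements of $\cF$ to within $\epsilon$.
\end{lemma}

\begin{proof}
The element $w'=\sum_ie_{i1}we_{1i}$ commutes with the matrix units, and $\norm{w'-w}\leq k\delta$. For small $\delta$, the unitary parts of the elements $(1-s)w+sw'$ form a homotopy which stays uniformly close to $w$. We may therefore assume that $w$ commutes with the matrix units.

Choose a homotopy $w_{x,s}$, $0\leq s\leq1$, from $1$ to $w$. Put $w_{x,s}=w_x$ for $1\leq s\leq2$. Define homomorphisms $\psi_{x,s}:C\to A$ as follows. For $0\leq s\leq1$, let $\psi_{x,s}=\Ad(w_{x,s})|_C$. For $1\leq s\leq2$, let $\psi_{x,s}$ fix the matrix units and send $h$ to $(2-s)w_xhw_x^*+(s-1)h$. This is a continuous family over $X\times\R/2\Z$.

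For $s\in[0,1]$, the maps $\psi_{x,s}$ preserve traces. For $s\in[1,2]$, they are uniformly close to the inclusion on any given finite set, provided that $\delta$ is small. In particular, we may assume that they are within $\epsilon/4$ of the inclusion on $\cF$. For small $\delta$, Theorem \ref{thm:unique} then gives a continuous map $v:X\times\R/2\Z\to U(A)$ with
\[
\norm{v_{x,s}av_{x,s}^*-\psi_{x,s}(a)}<\epsilon/4\qquad(a\in\cF).
\]
We also have $\norm{w_{x,s}aw_{x,s}^*-\psi_{x,s}(a)}<\epsilon/2$ for all $s\in[0,2]$. So $v_{x,s}^*w_{x,s}$ commutes with $\cF$ to within $3\epsilon/4$, and $v_{x,0}$ does so to within $\epsilon/4$. Since $v_{x,2}=v_{x,0}$, the unitaries $v_{x,0}v_{x,s}^*w_{x,s}$, $0\leq s\leq2$, form the required homotopy.
\end{proof}

Let $\mathcal{E}$ be the space of unital endomorphisms $\varphi$ of $A$ such that $\tau\circ\varphi=\tau$ for all $\tau\in T(A)$. It is separable and metrizable. Fix an increasing sequence of finite sets $\cF_n\subseteq C_n$ whose union is dense in $A$.

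\begin{proposition}\label{prop:asymptotic}
There is a continuous map $u:\mathcal{E}\times[0,\infty)\to U(A)$ such that $u(\varphi,0)=1$ and
\[
\lim_{t\to\infty}\ \sup_{\varphi\in\mathcal{E}}\norm{u(\varphi,t)\,a\,u(\varphi,t)^*-\varphi(a)}=0\qquad(a\in A).
\]
\end{proposition}

\begin{proof}
Let $\delta_n$ be given by Lemma \ref{lem:homotopy} for $C_n$, $\cF_n$ and $2^{-n}$. Let $S_n$ be the set of generators $h,e_{ij}$ of $C_n$. Put $\delta_0=1$ and $S_0=\emptyset$. By Theorem \ref{thm:unique} with $X=\mathcal{E}$, there are null-homotopic maps $u_n:\mathcal{E}\to U(A)$ such that
\[
\norm{u_n(\varphi)au_n(\varphi)^*-\varphi(a)}<\min\{2^{-n},\delta_n/2,\delta_{n-1}/2\}
\]
for $a\in\cF_n\cup S_n\cup S_{n-1}$. The map $u_n^*u_{n+1}$ is null-homotopic and commutes with $S_n$ to within $\delta_n$. So there is a homotopy $w_n(\cdot,s)$ from $1$ to $u_n^*u_{n+1}$ which commutes with $\cF_n$ to within $2^{-n}$. Put $u(\varphi,n+s)=u_n(\varphi)w_n(\varphi,s)$ for $n\geq1$ and $0\leq s\leq1$. For $t\in[0,1]$, use a homotopy from $1$ to $u_1$.
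\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}\,(1)]
Let $K=\ker q_A\subseteq\mathcal{E}$. Proposition \ref{prop:asymptotic} shows that $K\subseteq\Innb_0(A)$, and $\Innb_0(A)\subseteq\Innb(A)\subseteq K$. So the three groups coincide. Define
\[
\Gamma(\alpha,t)=\Ad(u(\alpha,t))\quad(t<\infty),\qquad\Gamma(\alpha,\infty)=\alpha.
\]
The convergence in Proposition \ref{prop:asymptotic} is uniform, so $\Gamma:K\times[0,\infty]\to K$ is continuous. Hence $K$ is contractible.

We next show that $K$ is an absolute neighborhood retract (ANR). By Hanner's theorem \cite{Han}, it suffices to find, for each open cover $\mathcal{U}$ of $K$, a map $K\to K$ which factors through an ANR and is homotopic to the identity by a homotopy each of whose tracks lies in a member of $\mathcal{U}$. Lemma \ref{lem:time} gives a continuous function $t$ on $K$ such that each set $\Gamma(\{\alpha\}\times[t(\alpha),\infty])$ lies in a member of $\mathcal{U}$. The map $\alpha\mapsto\Ad(u(\alpha,t(\alpha)))$ factors through $U(A)$. This space is an ANR, being a retract of an open subset of a Banach space.

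Dobrowolski and Toru\'nczyk \cite{DT} proved that a Polish group which is an ANR is either a Lie group or an $\ell^2$-manifold. Let $h$ be the central generator of $C_1$. The map $f\mapsto\Ad(\exp(if(h)))$ is continuous on $\{f\in C([0,1],\R):f(0)=0\}$, and it is injective because $A$ has trivial center. So $K$ is infinite dimensional and is not a Lie group. A contractible $\ell^2$-manifold is homeomorphic to $\ell^2$ (see \cite[Chapter IX]{BP}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}: the cross-section}

Put $G=\Aut(\Delta)$. We first lift $G$ to a continuous family of endomorphisms.

\begin{lemma}\label{lem:existence}
There is a continuous family $(\varphi_g)_{g\in G}$ of unital endomorphisms of $A$ such that $\tau\circ\varphi_g=g^{-1}\tau$ for all $g\in G$ and $\tau\in T(A)$.
\end{lemma}

\begin{proof}
Let $C$ be one of the algebras $C_n$, let $\cG\subseteq C$ be finite, and let $\delta>0$. We claim that there is a continuous family of unital homomorphisms $\psi_g:C\to A$ with
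\begin{equation}\label{eq:approx}
|\tau(\psi_g(a))-(g^{-1}\tau)(a)|<\delta\qquad(a\in\cG,\ g\in G,\ \tau\in T(A)).
\end{equation}
A trace on $C$ is determined by its restriction to the center, through the center-valued trace. So we may assume that $\cG$ consists of contractions of the form $f(h)$.

By (A2), every point of $G$ is of the form $q_A(\alpha)$. For all $g$ in a neighborhood of that point,
\[
\sup_\tau|\tau(\alpha(a))-(g^{-1}\tau)(a)|<\delta/2\qquad(a\in\cG).
\]
Take a partition of unity subordinate to these neighborhoods, with corresponding automorphisms $\alpha_i$. Apply Lemma \ref{lem:slots} with $8\eta<\delta/2$, and put
\[
b(g)=\sum_i\alpha_i(h)\otimes\xi_i(g)\in A\otimes\cQ.
\]
This is a positive contraction which depends continuously on $g$. It is an $A$-valued step function on $[0,1)$. Outside a set of measure at most $4\eta$, each of its values is an element $\alpha_i(h)$ with $\rho_i(g)\neq0$. Hence
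\[
|(\tau\otimes\tr)(f(b(g)))-(g^{-1}\tau)(f(h))|\leq\delta/2+8\eta<\delta\qquad(f(h)\in\cG).
\]
Identify $\cQ\otimes M_k$ with $\cQ$, and put $\psi_g(f(h)e_{ij})=\theta_0(f(b(g))\otimes e_{ij})$. This proves the claim.

Now let $\cG_n$ and $\delta_n$ be given by Theorem \ref{thm:unique} for $C_n$, $\cF_n$ and $2^{-n}$. Put $\cG_0=\emptyset$ and $\delta_0=1$. Choose a family $\psi^n$ on $C_n$ which satisfies \eqref{eq:approx} for the set $\cG_{n-1}\cup\cG_n\cup\cF_n$ and the tolerance $\min\{\delta_{n-1},\delta_n,2^{-n}\}$. Theorem \ref{thm:unique} applies to $\psi^{n+1}|_{C_n}$ and $\psi^n$, with $\sigma=g^{-1}\tau$. Conjugating $\psi^2,\psi^3,\dots$ in turn by continuous families of unitaries, we may assume that
\[
\norm{\psi_g^{n+1}(a)-\psi_g^n(a)}<2^{-n}\qquad(a\in\cF_n,\ g\in G).
\]
Then $\psi^n_g(a)$ converges uniformly in $g$, for each $a\in\bigcup_nC_n$. The limits extend to the required endomorphisms.
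\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}\,(2)]
Define unital endomorphisms $\Phi$ and $\Psi$ of $C_b(G,A)$ by
\[
\Phi(b)(g)=\varphi_g(b(g)),\qquad\Psi(b)(g)=\varphi_{g^{-1}}(b(g)).
\]
The endomorphisms $\chi_g=\varphi_{g^{-1}}\circ\varphi_g$ form a continuous family in $\mathcal{E}$. Let $b_1,\dots,b_m\in C_b(G,A)$ and $\epsilon>0$. By Proposition \ref{prop:asymptotic} and Lemma \ref{lem:time}, there is a continuous function $t$ on $G$ such that the unitary $v(g)=u(\chi_g,t(g))$ satisfies $\norm{vb_iv^*-\Psi(\Phi(b_i))}\leq\epsilon$ for all $i$. Thus $\Psi\circ\Phi$ is approximately inner on finite subsets of $C_b(G,A)$. The same holds for $\Phi\circ\Psi$.

By adjoining images and implementing unitaries countably many times, we find a separable subalgebra $B\subseteq C_b(G,A)$ with three properties. It contains the constant functions, it is invariant under $\Phi$ and $\Psi$, and the two compositions are approximately inner as endomorphisms of $B$. Elliott's intertwining argument \cite[Corollary 2.3.4]{Ror2} now gives an automorphism $\Lambda$ of $B$ which is a pointwise limit of maps $\Ad(v_n)\circ\Phi$, with $v_n\in U(B)$. Define
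\[
s(g)(a)=\Lambda(a)(g)=\lim_nv_n(g)\varphi_g(a)v_n(g)^*\qquad(a\in A).
\]
Each $s(g)$ is a unital endomorphism of the simple algebra $A$, so it is injective. It depends continuously on $g$. For $b\in B$ we have $\Lambda(b)(g)=s(g)(b(g))$. Since the range of $\Lambda$ contains the constants, $s(g)$ is surjective. Finally, $\tau\circ s(g)=\tau\circ\varphi_g=g^{-1}\tau$, which means that $q_A(s(g))=g$.
\end{proof}

\section{Automorphism groups with a prescribed quotient}\label{sec:range}

\begin{theorem}\label{thm:main}
For every Polish group $G$ there is a unital, simple AI algebra $A$, with $K_0(A)=\Q$, and a short exact sequence of Polish groups
\[
\{1\}\to\Innb(A)\to\Aut(A)\to G\to\{1\}
\]
which has a continuous cross-section. The group $\Innb(A)=\Innb_0(A)$ is topologically simple and is homeomorphic to $\ell^2$. In particular, $\Aut(A)$ is homeomorphic to $G\times\ell^2$.
\end{theorem}

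\begin{proof}
By Theorem \ref{thm:simplex}, there is a simplex $\Delta$ with $\Aut(\Delta)\cong G$. Let $A=A_\Delta$. Theorem \ref{thm:structure} gives the exact sequence, the cross-section $s$, and the homeomorphism type of the kernel. The map $(g,\alpha)\mapsto s(g)\alpha$ is a homeomorphism from $G\times\Innb(A)$ onto $\Aut(A)$. The group $\Innb_0(A)$ is topologically simple by \cite{NR2} or \cite{Rob}.
\end{proof}

\begin{corollary}\label{cor:BAut}
Let $Y$ be a connected countable CW complex. There is a unital, simple AI algebra $A$ such that $B\Aut(A)$ is weakly homotopy equivalent to $Y$. Hence the locally trivial bundles with fiber $A$ over any CW complex $X$ are classified by the homotopy classes of maps $X\to Y$.
\end{corollary}

\begin{proof}
The homomorphism $\Aut(A)\to G$ of Theorem \ref{thm:main} is a homotopy equivalence, so it induces a weak equivalence of classifying spaces. It is therefore enough to find a Polish group $G$ with $BG$ weakly equivalent to $Y$.

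The complex $Y$ is homotopy equivalent to a connected open set $\Omega\subseteq\ell^2$ (see \cite{Mi} and \cite[Chapter IX]{BP}). Consider the bijections $f$ of $\ell^2$ which fix every point outside $\Omega$, for which $f-\id$ is bounded, and for which $f$ and $f^{-1}$ are uniformly continuous. They form a topological group, which is complete in the metric $\norm{f-f'}_\infty+\norm{f^{-1}-f'^{-1}}_\infty$. Cover $\Omega$ by countably many open balls $B(x_j,r_j)$ with $B(x_j,2r_j)\subseteq\Omega$. For $\norm v<r_j$, the map
\[
f_{j,v}(x)=x+\max\Big\{0,1-\frac{\norm{x-x_j}}{2r_j}\Big\}\,v
\]
differs from the identity by a map with Lipschitz constant less than $\frac12$. So it belongs to this group, and it depends continuously on $v$. The closed subgroup $L$ generated by all the $f_{j,v}$ is separable, hence Polish.

Let $P$ be the group of continuous paths $\omega:[0,1]\to L$ starting at the identity, with pointwise multiplication. It is Polish and contractible, and it acts on $\Omega$ through $\omega(1)$. The path $(f_{j,sv})_{0\leq s\leq1}$ moves $x_j$ to $x_j+v$ and depends continuously on $v$. Hence the orbits are open, the action is transitive, and the orbit map $P\to\Omega$ at $x_1$ has continuous local sections. If $G$ is the stabilizer of $x_1$, then $G$ is Polish and $P\to\Omega$ is a principal $G$-bundle with contractible total space. Thus $\Omega$ is weakly equivalent to $BG$.
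\end{proof}

For compact groups, the construction can be made quite explicit.

\begin{example}
Let $G$ be a compact metrizable group. Let $\cD$ have the single space $G$, and take as arrows the right translations by the elements of a countable dense subset. A homeomorphism which commutes with these is a left translation, so $\Aut(\cD)=G$. The extreme points of $\Delta_\cD$ consist of a sequence of copies of $G$ and one further point.

For $G=SU(2)$ we obtain a unital, simple AI algebra whose automorphism group is homeomorphic to $S^3\times\ell^2$. It is an extension of $SU(2)$ by a contractible, topologically simple group, and its homotopy groups are those of the $3$-sphere.
\end{example}

The next example shows that the cross-section in Theorem \ref{thm:main} cannot always be replaced by a continuous splitting, whichever simple algebra is used.

\begin{example}\label{ex:nonsplit}
Let $G$ be the group of increasing homeomorphisms of $[0,1]$. Every continuous action of $G$ on a compact space has a fixed point \cite{Pe}, and every strongly continuous unitary representation of $G$ is trivial \cite{Me}. Suppose that $G$ acts continuously on a unital, simple $C^*$-algebra $A$. Then there is an invariant state. In its GNS representation, which is faithful, the action is implemented by a strongly continuous unitary representation. So the action is trivial. Thus $G$ occurs as $\Aut(A)/\Innb(A)$, but it admits no nontrivial continuous homomorphism into $\Aut(A)$.
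\end{example}

We turn to AF algebras. Here the group can be made to act on the algebra itself, because the spaces in Lemma \ref{lem:diagram}\,(2) are spectra of invariant subalgebras of UHF algebras.

\begin{theorem}\label{thm:AF}
A Polish group $G$ is isomorphic to $\Aut(A)/\Innb(A)$ for some unital, simple AF algebra $A$ if and only if $G$ is non-Archimedean. In this case $A$ can be chosen so that $\Aut(A)\cong\Innb(A)\rtimes G$ as topological groups.
\end{theorem}

\begin{proof}
Let $A$ be a unital AF algebra. By Elliott's theorem \cite{El1}, the continuous homomorphism from $\Aut(A)$ to the automorphism group of $(K_0(A),K_0(A)_+,[1_A])$ is surjective, with kernel $\Innb(A)$. The target is a closed group of permutations of a countable set. So the condition is necessary.

Now let $G$ be non-Archimedean. Take $\cD$ as in Lemma \ref{lem:diagram}\,(2), put $\Delta=\Delta_\cD$, and keep the notation of Section \ref{sec:simplex}. Let $W_n=Z_1\sqcup\dots\sqcup Z_n\sqcup\{o\}$, where $o$ is a fixed point which stands for the extreme point $0$. Define $T_n:C(W_n)\to C(W_{n+1})$ by $T_nf=f$ on $W_n$ and
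\[
(T_nf)(z)=\mu_z(f)+(1-\mu_z(Z))f(o)\qquad(z\in Z_{n+1}).
\]
We have $T_nf=\sum_{i=1}^3c_i\,f\circ\lambda_i$, where the $c_i$ are positive rational numbers with sum $1$ and the $\lambda_i:W_{n+1}\to W_n$ are equivariant continuous retractions. (The $c_i$ and $\lambda_i$ depend on $n$.)

Given a real function $f\in C(W_n)$, extend $f-f(o)$ from $Z_1\cup\dots\cup Z_n$ to an element of $E$ as in the proof of Lemma \ref{lem:issimplex}, and add the constant $f(o)$. This defines unital isometric embeddings $C(W_n,\R)\to\Aff(\Delta)$ which are equivariant and compatible with the $T_n$. Their images have dense union, because $(1-P)^{-1}C_c(Z)$ is dense in $E$. So $\Aff(\Delta)$ is the inductive limit of the order unit spaces $C(W_n,\R)$ under the maps $T_n$.

Write $Z_1\times\dots\times Z_n=2^S$, where $S$ is a countable discrete $G$-space. Then $W_n$ is an equivariant quotient of $\{0,\dots,n\}\times2^S$. So there is a unital equivariant embedding
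\[
\iota_n:C(W_n)\to M_{n+1}\otimes\bigotimes_SM_2,
\]
where $G$ acts on the right-hand side by permuting the copies of $M_2$. This action is continuous. Let $L_n$ be the tensor product of $\cQ$, with the trivial action, and this algebra. Choose projections $p_0,\dots,p_3\in\cQ$ with sum $1$ such that $\tr(p_0)=2^{-n}$ and $\tr(p_i)=(1-2^{-n})c_i$ for $i=1,2,3$. Define a unital equivariant embedding $\chi_n:C(W_n)\to C(W_{n+1})\otimes L_n$ by
\[
\chi_n(f)=1\otimes p_0\otimes\iota_n(f)+\sum_{i=1}^3(f\circ\lambda_i)\otimes p_i\otimes1.
\]
Let $A$ be the inductive limit of the algebras $B_n=C(W_n)\otimes L_{n-1}\otimes\dots\otimes L_1$ under the maps $\chi_n\otimes\id$. It is a unital AF algebra, and it carries a continuous action $\alpha$ of $G$. If $b\in B_n$ is nonzero, then cutting down its image by $p_0$ gives a nonzero element of the simple unital subalgebra $L_n\otimes\dots\otimes L_1$ of $B_{n+1}$. Hence $A$ is simple.

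On $\Aff(T(B_n))=C(W_n,\R)$, the connecting map induces
\[
T_n'f=(1-2^{-n})T_nf+2^{-n}\tr(\iota_n(f))\,1.
\]
Since $\sum_n\norm{T_n-T_n'}<\infty$, the identity maps form an approximate intertwining of the two systems of order unit spaces. Their limits are therefore equivariantly isomorphic. So $T(A)$ is equivariantly affinely homeomorphic to $\Delta$. By Theorem \ref{thm:simplex}, $q_A\circ\alpha:G\to\Aut(T(A))$ is an isomorphism. Consequently, $\Aut(A)\cong\ker q_A\rtimes G$.

It remains to show that $\ker q_A=\Innb(A)$. By Elliott's theorem, it is enough to show that traces separate the elements of $K_0(A)$. For $n\geq2$, the group $K_0(B_n)$ is the group of locally constant rational functions on $W_n$, and the connecting maps are the $T_n'$. Suppose that the class of such a function $f$ vanishes on $T(A)$. Then $\norm{T_m'\cdots T_n'f}\to0$ as $m\to\infty$. The map $T_j'$ multiplies the oscillation of a function by exactly $1-2^{-j}$, and $\prod_j(1-2^{-j})>0$. So $f$ is constant. The maps $T_j'$ fix the constants, and hence $f=0$.
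\end{proof}

The necessity part applies to more algebras. Suppose that $A$ is unital, separable, simple and amenable, satisfies the Universal Coefficient Theorem, and is tracially AF or purely infinite. By \cite[Theorem 4.1]{NR1}, $\Aut(A)/\Innb(A)$ is the group of automorphisms of the total $K$-theory of $A$ which preserve the order and the class of the unit. It is therefore non-Archimedean. So the passage from tracially AF to tracially AI algebras enlarges the range of the quotient from the non-Archimedean Polish groups to all Polish groups.

We do not know how far the splitting in Theorem \ref{thm:AF} extends in the direction of connected groups.

\begin{question}
\begin{enumerate}
\item Given a second countable locally compact group $G$, is there a unital, simple AI algebra $A$ with $\Aut(A)\cong\Innb(A)\rtimes G$?
\item Does Theorem \ref{thm:structure} hold for the classifiable algebras with trace simplex $\Delta$ and the $K$-theory of the Jiang--Su algebra?
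\end{enumerate}
\end{question}

\end{document}
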